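# A necessary and sufficient condition for the electric alignment of hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static electric field can align hydrogen atoms that are illuminated by broadband, unpolarized radiation with zero anisotropy. Casini and Manso Sainz demonstrated this with a four-term model and with numerical calculations, and showed that a departure from Boltzmann populations is necessary. We determine exactly when the effect occurs. Our result holds for any number $N\ge3$ of Bohr levels, with fine structure and Lamb shift, for any non-zero electric field and any magnetic field. The atom is aligned if and only if one of $(N-1)(N-2)/2$ cycle affinities, which depend only on the incident line intensities, is non-zero. The proof rests on a sum rule that equates a fixed combination of alignment components to an entropy production. For the complete three-level atom without a magnetic field, we also bound the line polarization at all field strengths, and obtain the strong-field polarization of Ly$_\alpha$, Ly$_\beta$ and H$_\alpha$ in closed form.

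## 1. Introduction

An ensemble of atoms is polarized when its density matrix is not invariant under rotations. The departure from invariance is classified by the rank $K$ of the multipoles of the density matrix. Odd ranks describe *orientation*, and even ranks $K\ge2$ describe *alignment*. These multipoles determine the polarization of the emitted light and respond to external fields, which makes them a standard tool of plasma diagnostics [1, 2].

Alignment is usually produced by anisotropic or polarized excitation. Casini and Manso Sainz [3], using the formalism of [4, 5], found that in hydrogen an electric field is enough, even when the illumination is isotropic. The field mixes terms of opposite parity, as in the quenching of metastable atoms [6, 7], and converts a population imbalance between them into alignment. They solved analytically a model made of the terms 1S, 2S, 2P and 3P, with no fine structure and with 3P forced to be isotropic. They treated the atom up to $n=4$ numerically. They also showed that the effect is absent in a two-term model and for Boltzmann populations.

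For the complete atom this gives a necessary condition, and we know of no proof of a converse. The converse is not obvious, since mixing between $J=1/2$ levels creates no alignment, and contributions from different levels can cancel. For example, the Ly$_\alpha$ polarization quoted in [3] for Ly$_\beta$ pumping has opposite signs at weak and strong fields.

In this paper we give the exact condition. Let $\eta_{nn'}>0$ be the mean photon occupation number of the incident radiation in the line joining the Bohr levels $n>n'$. Define

$$
w_{nn'}=\frac{\eta_{nn'}}{1+\eta_{nn'}},\qquad
\mathcal A_{nn'}=\ln\frac{w_{n1}}{w_{nn'}\,w_{n'1}}\quad(2\le n'<n\le N). \tag{1}
$$

The *affinity* $\mathcal A_{nn'}$ compares the rates along the cycle $1\to n\to n'\to1$ with those along the reverse cycle. Our main result is the following.

**(I)** *For every $N\ge3$, every electric field $\mathbf E\ne0$ and every magnetic field $\mathbf B$, the stationary state of the atom is aligned if and only if some $\mathcal A_{nn'}$ is non-zero. If all affinities vanish, the atom has no polarization of any kind.*

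We also show that the alignment appears in the rank $K=2$, except possibly at special fields, and we derive its size in the three-level atom.

Several ingredients are known. The vanishing of cycle affinities is Kolmogorov's criterion for detailed balance [8, 9], and radiative cycles in dilute radiation go back to Rosseland [10]. A cycle factor already appears in the four-term solution of [3]. Stationary coherences sustained by non-equilibrium incoherent light have been studied in few-level systems [11], and the entropy production used below is Spohn's [12]. What is new is the identity that ties this entropy production to the alignment of hydrogen, and the consequences drawn from it.

## 2. The physics of the alignment criterion

We adopt the model of [3, 4]. It contains all states of the levels $n\le N$, including electron spin, and all coherences within each level. The radiation is unpolarized, has zero anisotropy about every axis, and is spectrally flat across each line. Collisions and field mixing between different Bohr levels are neglected.

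Let $\Pi_n$ and $\Pi_{nL}$ be the projectors on levels and terms. Take $z$ along $\mathbf E$, and write $m$ for the eigenvalue of $L_z$. The evolution equation has the Lindblad form [13]

$$
\dot\rho=\mathcal L\rho\equiv\frac1{i\hbar}[H_0+H_E+H_B,\rho]+\mathcal D\rho,\qquad
\mathcal D\rho=\sum_\lambda\Big(C_\lambda\rho C_\lambda^\dagger-\tfrac12\{C_\lambda^\dagger C_\lambda,\rho\}\Big). \tag{2}
$$

Here $H_0$ has eigenvalues depending on $n,L,J$, so it includes fine structure and Lamb shift. The field terms are $H_E=-e_0E\sum_n\Pi_nz\Pi_n$ and $H_B=\mu_0\mathbf B\cdot(\mathbf L+2\mathbf S)$. For each $n>n'$ and each Cartesian component $r_i$, the list $C_\lambda$ contains the emission and absorption operators

$$
\sqrt{\kappa_{nn'}(1+\eta_{nn'})}\;\Pi_{n'}r_i\Pi_n,\qquad
\sqrt{\kappa_{nn'}\eta_{nn'}}\;\Pi_nr_i\Pi_{n'}, \tag{3}
$$

with $\kappa_{nn'}=4e_0^2\omega_{nn'}^3/3\hbar c^3$. Both $\mathcal D$ and the commutator with $H_0$ preserve multipole rank and parity. We write $\mathcal L_0$ for $\mathcal L$ at $E=0$, and a dagger on $\mathcal L_0$ or $\mathcal D$ for the adjoint with respect to the trace.

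*The stationary state.* By Gordon's formula [14], the radial dipole integrals do not vanish for the following pairs of terms:

- $(n,L)$ and $(L,L-1)$, for $1\le L<n$;
- $n$S and 2P, for $n\ge3$;
- 2S and 3P.

These transitions connect every term to 1S. Products of the $C_\lambda$ applied to 1S span a rotationally invariant subspace in each level, so they span the whole orbital space. The algebra generated by the $C_\lambda$ is closed under adjoints and contains $\Pi_1\propto\sum_i\Pi_1r_i\Pi_2r_i\Pi_1$. It therefore contains every orbital operator. In particular, *an operator that commutes with all the $C_\lambda$ acts on the spin alone.*

A standard irreducibility argument (cf. [15]) now shows that the stationary state $\rho$ is positive definite and unique. If $\rho\psi=0$, then

$$0=\langle\psi|\mathcal L\rho|\psi\rangle=\sum_\lambda\|\rho^{1/2}C_\lambda^\dagger\psi\|^2 .$$

The kernel of $\rho$ is thus invariant under all orbital operators, so it is the product of the orbital space and a subspace of spin states. The equation $(\mathcal L\rho)\psi=0$ then shows that the kernel is also invariant under the Hamiltonian. The spin–orbit coupling in 2P excludes a one-dimensional spin subspace, so the kernel is zero.

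If $\tilde\rho$ is another stationary state, take the largest $t$ for which $\rho-t\tilde\rho\ge0$. This operator is stationary and has a kernel, so it vanishes, and $\tilde\rho=\rho$. Being the unique solution of a linear system, $\rho$ is a rational function of the fields, regular at all their real values.

For $E=0$ the stationary state is

$$
\sigma=\sum_{nL}\sigma_{nL}\Pi_{nL},\qquad \sigma_{nL}>0, \tag{4}
$$

where the sublevel populations $\sigma_{nL}$ solve the ordinary rate equations $\mathcal D\sigma=0$. This holds for every $\mathbf B$, because $\sigma$ commutes with $H_0$ and $H_B$.

*Affinities and term populations.* We claim that $\sigma_{nL}$ is independent of $L$ in every level if and only if all affinities vanish. Define the strengths $s_{nL}^{n'}\ge0$ by

$$\sum_i\Pi_nr_i\Pi_{n'}r_i\Pi_n=\sum_Ls_{nL}^{n'}\Pi_{nL}.$$

If $\sigma_{nL}=\sigma_n$, the rate equation of the term $nL$ reads

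$$
\sum_{n'\ne n}s_{nL}^{n'}\,j_{nn'}=0,\qquad
j_{nn'}=-j_{n'n}=\kappa_{nn'}\big[\eta_{nn'}\sigma_{n'}-(1+\eta_{nn'})\sigma_n\big]\quad(n>n'). \tag{5}
$$

For $n'<n$, we have $s_{nL}^{n'}=0$ when $L>n'$, and $s_{nL}^{n'}>0$ when $L=n'$. The equations for $n=N$ and $L=N-1,\dots,1$ are therefore triangular. They give in turn $j_{N,N-1}=0,\dots,j_{N1}=0$. The same argument then applies to $n=N-1$, and so on downward. Hence $\sigma_n/\sigma_{n'}=w_{nn'}$ for all $n>n'$, and all affinities vanish.

Conversely, if all affinities vanish, then $\sigma_n=\sigma_1w_{n1}$ makes every $j_{nn'}$ zero. This $\sigma$ is a multiple of the identity in each level, so it also commutes with $H_E$. Thus $\rho=\sigma$ for all fields, which proves the second sentence of (I).

*A sum rule for the alignment.* The electric field transfers population between terms but conserves $m$. We exploit this by finding a function of $n$ and $|m|$ whose average over each term is $\ln\sigma_{nL}$. Put

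$$
g_n(0)=\ln\sigma_{n0},\qquad
g_n(l)=\tfrac12\big[(2l+1)\ln\sigma_{nl}-(2l-1)\ln\sigma_{n,l-1}\big]\quad(1\le l<n). \tag{6}
$$

The sum $\sum_{m=-L}^Lg_n(|m|)$ telescopes to $(2L+1)\ln\sigma_{nL}$. Define

$$
g=\sum_n\Pi_n\,g_n(|L_z|),\qquad Y=g-\ln\sigma,\qquad G=-\mathcal L_0^\dagger Y. \tag{7}
$$

The operator $Y$ does not connect different terms. Within each term it is diagonal in $m$, even in $m$, and traceless. It therefore contains only even ranks $K\ge2$.

The same is true of $G$. The contributions of $H_0$ and $\mathcal D$ preserve the rank. So does that of $H_B$, because $Y$ does not act on the spin, and hence $[H_B,Y]=\mu_0[\mathbf B\cdot\mathbf J,Y]$ is an infinitesimal rotation of $Y$. Multipoles of different rank are orthogonal under the trace. Thus $\operatorname{tr}(G\rho)$ is a linear combination of the alignment components of $\rho$, with coefficients independent of the strength $E$.

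Now let $\rho$ be stationary. Since $g$ commutes with $H_E$,

$$\operatorname{tr}(g\,\mathcal L_0\rho)=\operatorname{tr}(g\,\mathcal L\rho)=0 .$$

Since $\ln\sigma$ commutes with $H_0+H_B$, it follows that

$$\operatorname{tr}(G\rho)=\operatorname{tr}(\ln\sigma\,\mathcal L_0\rho)=\operatorname{tr}(\ln\sigma\,\mathcal D\rho).$$

Finally, $\ln\rho$ commutes with $\rho$, so $\operatorname{tr}(\ln\rho\,\mathcal D\rho)=\operatorname{tr}(\ln\rho\,\mathcal L\rho)=0$. We obtain the sum rule

$$
\operatorname{tr}(G\rho)=\Phi,\qquad \Phi\equiv-\operatorname{tr}\big[(\ln\rho-\ln\sigma)\,\mathcal D\rho\big]. \tag{8}
$$

The quantity $\Phi$ is the rate at which the radiation, acting alone, would reduce the relative entropy of $\rho$ with respect to $\sigma$. Spohn's inequality [12] states that $\Phi\ge0$. One combination of alignment components therefore keeps the same sign at all field strengths.

In the level $n=2$, $Y$ is the quadrupole operator $\tfrac12(3m^2-2)\ln(\sigma_{2\rm P}/\sigma_{2\rm S})$ of the 2P term. Equation (8) thus generalizes the link found in [3] between the sign of the 2P alignment and the 2P–2S imbalance.

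*The case of equality.* To see when $\Phi$ vanishes we write it as a sum of squares, using the resolvent representation of the relative entropy [16, 17]. For $t\ge0$, let $X_t$ be the unique solution of

$$
\sigma X_t+tX_t\rho=\rho. \tag{9}
$$

Between eigenvectors $\phi$ of $\sigma$ and $\psi$ of $\rho$, we have $\langle\phi|X_t|\psi\rangle=\rho_\psi\langle\phi|\psi\rangle/(\sigma_\phi+t\rho_\psi)$. Direct integration gives

$$
\operatorname{tr}\rho(\ln\rho-\ln\sigma)=\int_0^\infty\Big[F_t-\frac1{1+t}\Big]dt,\qquad F_t=\operatorname{tr}(\rho X_t). \tag{10}
$$

Vary $\rho$ in the traceless direction $\delta\rho=\mathcal D\rho$. The left side changes by $-\Phi$. On the right, $\delta F_t=O(t^{-2})$ uniformly near $\rho$, so we may differentiate under the integral.

The map $X\mapsto\sigma X+tX\rho$ is self-adjoint for the trace inner product, and $F_t$ is the quadratic form of its inverse, evaluated at $\rho$. Writing $X=X_t$, we therefore find

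$$
\delta F_t=\operatorname{tr}\big[\rho\,\mathcal D^\dagger(X+X^\dagger)\big]-t\operatorname{tr}\big[\rho\,\mathcal D^\dagger(X^\dagger X)\big]-\operatorname{tr}\big[\sigma\,\mathcal D^\dagger(XX^\dagger)\big]. \tag{11}
$$

The last term has been added, and is zero because $\mathcal D\sigma=0$. To the last two terms we apply the identity

$$
\mathcal D^\dagger(Z^\dagger Z)=\mathcal D^\dagger(Z^\dagger)Z+Z^\dagger\mathcal D^\dagger(Z)+\sum_\lambda[C_\lambda,Z]^\dagger[C_\lambda,Z].
$$

The terms containing $\mathcal D^\dagger(X^\dagger)$ add up to $\operatorname{tr}[(\rho-\sigma X-tX\rho)\mathcal D^\dagger(X^\dagger)]$, which vanishes by (9). Those containing $\mathcal D^\dagger(X)$ are their complex conjugates. With $\|Z\|^2=\operatorname{tr}Z^\dagger Z$, what remains is

$$
\Phi=\int_0^\infty dt\sum_\lambda\Big(\big\|[C_\lambda,X_t^\dagger]\,\sigma^{1/2}\big\|^2+t\,\big\|[C_\lambda,X_t]\,\rho^{1/2}\big\|^2\Big). \tag{12}
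$$

We can now complete the proof of (I). Suppose that $E\ne0$ and that $\rho$ is not aligned. Then $\Phi=0$ by (8). The integrand of (12) is continuous and non-negative, so it vanishes at $t=0$. Hence $X_0^\dagger=\rho\sigma^{-1}$ commutes with every $C_\lambda$, and $\rho=\tau\sigma$ for some spin operator $\tau$.

This $\rho$ is even under parity, so the odd part of $\mathcal L\rho=0$ reduces to $[H_E,\rho]=0$. Tracing over the spin gives $[H_E,\sigma]=0$. Within a Bohr level, $z$ has non-zero matrix elements between all adjacent terms. Therefore $\sigma_{nL}$ is independent of $L$, and all affinities vanish. This proves (I).

The proof also allows for isotropic depolarizing and $L$-changing collisions. It suffices that they be described by additional Hermitian orbital operators $C_\lambda$ of definite parity, acting within Bohr levels, whose total contribution to $\mathcal D$ is rotationally invariant. Such terms annihilate any operator $\sum_n\sigma_n\Pi_n$, so (5) and the criterion are unchanged. At finite rates these collisions cannot remove the alignment completely.

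*The rank $K=2$.* Broadband linear polarization depends on the rank $K=2$, about which we can say more.

**(II)** *If some affinity is non-zero and $\mathbf B=0$, the $K=2$ part of $\rho$ is non-zero for all but finitely many values of $E$.*

Expand $\rho=\sigma+E\rho_1+E^2\rho_2+\cdots$. For $\mathbf B=0$, $\mathcal L_0$ preserves rank and parity, and it is invertible on traceless operators. Since $H_E$ is a component of a polar vector, $\rho_1$ is odd under parity and has rank 1, while $\rho_2$ has ranks at most 2. Moreover $\rho_1\ne0$, because $[H_E,\sigma]\ne0$.

By (8), $\Phi=E^2\operatorname{tr}(G\rho_2)+O(E^3)$, and only the $K=2$ part of $\rho_2$ contributes. Also $X_t=(1+t)^{-1}+EX_t^{(1)}+O(E^2)$, so Fatou's lemma applied to (12) gives

$$
\operatorname{tr}(G\rho_2)\ge\int_0^\infty dt\sum_\lambda\big\|[C_\lambda,X_t^{(1)\dagger}]\,\sigma^{1/2}\big\|^2 .
$$

At $t=0$ we have $X_0^{(1)\dagger}=\rho_1\sigma^{-1}$. This is non-zero and odd under parity, so it is not a spin operator. The integral is therefore positive. The $K=2$ part of $\rho$ is then a rational function of $E$ that is not identically zero, which proves (II). By the same rationality, when a magnetic field is allowed, this part can vanish only on a proper algebraic subset of the values of $(E,\mathbf B)$.

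*An upper bound.* The affinities also limit the size of the effect. The following is an operator counterpart of bounds known for classical rate equations [18, 19].

**(III)** *Let $\mathbf B=0$, and suppose that $w_{nn'}=\zeta_n/\zeta_{n'}$ for $n>n'\ge2$, with positive numbers $\zeta_n$. (For $N=3$ this is no restriction.) Then, for every $E$, the degree of broadband polarization emitted in any line and any direction is at most $\tanh\big(\tfrac12\max|\mathcal A_{nn'}|\big)$.*

Put $\theta_n=w_{n1}/\zeta_n$, so that $\mathcal A_{nn'}=\ln(\theta_n/\theta_{n'})$. Being unique, $\rho$ is invariant under rotations about $z$ and reflections in planes containing $z$. Its ground block is therefore $p\,\Pi_1$ for some $p>0$.

Let $\rho'$ be the part of $\rho$ in the levels $n\ge2$. Let $\mathcal L'$ be the generator for those levels, including decay to the ground level but omitting absorption from it. Define

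$$Z=\sum_{n\ge2}\zeta_n\Pi_n,\qquad T_n=\kappa_{n1}(1+\eta_{n1})\,\zeta_n\,s_{n\rm P}^1\Pi_{n\rm P}\ge0 .$$

The operator $Z$ commutes with the Hamiltonian and is in detailed balance in all lines between excited levels. Hence

$$
-\mathcal L'Z=\sum_nT_n,\qquad -\mathcal L'\rho'=p\sum_n\theta_nT_n .
$$

The evolution $e^{t\mathcal L'}$ preserves positivity. It also decays to zero, since otherwise a time average would give a stationary state of (2) with an empty ground level. Thus $-\mathcal L'^{-1}=\int_0^\infty e^{t\mathcal L'}dt$ preserves positivity, and

$$
p\,\theta_{\min}Z\le\rho'\le p\,\theta_{\max}Z. \tag{13}
$$

The emissivity of a line in a given polarization is a positive linear functional of $\rho'$. Its value at $Z$ is the same for all polarizations. Any two polarized emissivities therefore have a ratio of at most $\theta_{\max}/\theta_{\min}$, which proves (III).

## 3. Examples

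We first consider the illuminations that produce no alignment. By (I), these are exactly the spectra with $w_{nn'}=\zeta_n/\zeta_{n'}$ for all $n>n'\ge1$, where $\zeta_1>\dots>\zeta_N>0$. They form a family with $N-1$ parameters, of which Planckian radiation is a one-parameter subfamily. The statement in [3] that only Planckian illumination inhibits the effect must be widened accordingly.

Diluted black-body radiation is never in this family. Take $\eta_{nn'}=W/u_{nn'}$, with $0<W<1$ and $u_{nn'}=\exp(\hbar\omega_{nn'}/k_BT)-1$. Since $u_{31}=u_{21}+u_{32}+u_{21}u_{32}$, equation (1) gives

$$
\varepsilon\equiv e^{\mathcal A_{32}}-1=\frac{(1-W)\,u_{21}u_{32}}{W\,(W+u_{31})}>0. \tag{14}
$$

Such radiation therefore aligns the atom at every temperature, in every non-zero electric field, and for every $N\ge3$.

Next we solve the complete three-level atom for $\mathbf B=0$, an arbitrary spectrum, and strong electric fields. Here $\varepsilon=e^{\mathcal A_{32}}-1$ may have either sign. Since $\rho$ is a bounded rational function of $E$, it has a limit as $E\to\infty$. This limit commutes with $H_E$ and $J_z$.

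The eigenstates of $H_E$ are the parabolic states $|n,k,m\rangle$, with $k=n_1-n_2$ and $k+m\equiv n-1\pmod 2$. The values of $n$, $k$ and $J_z$ therefore fix both $m$ and the spin, and the limit is diagonal in this basis. The Hamiltonian then drops out of the diagonal elements of (2). After summing over the spin, we are left with rate equations for the parabolic states, of the kind used in beam spectroscopy [20].

By symmetry, the populations depend only on $n$, $|k|$ and $|m|$. In $n=2$ there are two states with $m=0$ (class $a$) and two with $|m|=1$ (class $b$). They decay at the rates $A_\alpha/2$ and $A_\alpha$, respectively, where $A_\alpha=A(2{\rm P}\to1{\rm S})$.

The table gives the spontaneous rates per state for $n=3$, from the standard Stark intensities [14, 21]. The H$_\alpha$ entries are in units of $A_0=A(3{\rm D}\to2{\rm P})/4608$. The symbols $\parallel$ and $\perp$ denote $\Delta m=0$ and $\Delta m=\pm1$, and $A_\beta=A(3{\rm P}\to1{\rm S})$.

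| class | $(\lvert k\rvert,\lvert m\rvert)$ | states | to $a$ | to $b$ | to 1S |
|---|---|---|---|---|---|
| $c$ | (2, 0) | 2 | 1682 $\parallel$ | 36 $\perp$ | $A_\beta/2$ $\parallel$ |
| $d$ | (0, 0) | 1 | 1458 $\parallel$ | 1764 $\perp$ | 0 |
| $e$ | (1, 1) | 4 | 1952 $\perp$ | 1152 $\parallel$ | $A_\beta/2$ $\perp$ |
| $f$ | (0, 2) | 2 | 0 | 4608 $\perp$ | 0 |

The Lyman rates are $A_\alpha/A_0=2\cdot5^{11}/3^7\approx44653$ and $A_\beta/A_0=5^{11}/2^{12}\approx11921$.

Relative to the ground state, write the population per state as $w_{21}(1+\varepsilon y)$ in $n=2$, and as $w_{21}w_{32}(1+\varepsilon y)$ in $n=3$. Define

$$
\alpha=\frac{A_\alpha}{A_0}\,\frac{1+\eta_{21}}{\eta_{32}},\qquad
\beta=\frac{A_\beta}{2A_0}\,\frac{1+\eta_{31}}{1+\eta_{32}} .
$$

Every net flux contains the factor $\varepsilon\,\eta_{32}w_{21}A_0$. Removing it, we obtain the rate equations

$$
\begin{aligned}
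(1718+\beta)\,y_c&=\beta+1682y_a+36y_b, & 3222\,y_d&=1458y_a+1764y_b,\\
(3104+\beta)\,y_e&=\beta+1952y_a+1152y_b, & y_f&=y_b,
\end{aligned} \tag{15}
$$

$$
\begin{aligned}
\alpha y_a&=3364(y_c-y_a)+1458(y_d-y_a)+7808(y_e-y_a),\\
2\alpha y_b&=72(y_c-y_b)+1764(y_d-y_b)+4608(y_e-y_b).
\end{aligned} \tag{16}
$$

Substituting (15) into (16) gives

$$\alpha y_a=h_a(1-y_a)+h(y_b-y_a),\qquad 2\alpha y_b=h_b(1-y_b)+h(y_a-y_b),$$

where

$$
h_a=\frac{3364\beta}{1718+\beta}+\frac{7808\beta}{3104+\beta},\qquad
h_b=\frac{72\beta}{1718+\beta}+\frac{4608\beta}{3104+\beta},
$$

$$
h=\frac{121104}{1718+\beta}+\frac{8994816}{3104+\beta}+\frac{142884}{179}.
$$

With $\Delta=(\alpha+h_a+h)(2\alpha+h_b+h)-h^2$, the solution is

$$
y_a=\frac{h_a(2\alpha+h_b+h)+hh_b}{\Delta},\qquad
y_b=\frac{h_b(\alpha+h_a+h)+hh_a}{\Delta}. \tag{17}
$$

Consider the broadband linear polarization observed at $90^\circ$ to the field, counted as positive when perpendicular to it. For each line it is

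$$
P=-\frac{\varepsilon\,(y_\parallel-y_\perp)}{2+\varepsilon\,(y_\parallel+y_\perp)} . \tag{18}
$$

Here $(y_\parallel,y_\perp)=(y_a,y_b)$ for Ly$_\alpha$, and $(y_\parallel,y_\perp)=(y_c,y_e)$ for Ly$_\beta$. For H$_\alpha$,

$$
y_\parallel=\frac{3364y_c+1458y_d+4608y_e}{9430},\qquad
y_\perp=\frac{36y_c+882y_d+3904y_e+4608y_f}{9430}.
$$

All the $y$ lie between 0 and 1, and $\varepsilon>-1$, so the denominator of (18) is positive. Moreover, $y_\parallel>y_\perp$ in all three lines:

- For Ly$_\alpha$, $y_a-y_b=\alpha(2h_a-h_b)/\Delta>0$.
- For Ly$_\beta$, (15) expresses $1-y_c$ and $1-y_e$ as weighted means of $1-y_a$ and $1-y_b$, multiplied by $1718/(1718+\beta)$ and $3104/(3104+\beta)$, respectively. The second has the larger factor, and it gives more weight to the larger quantity $1-y_b$. Hence $y_c>y_e$.
- For H$_\alpha$, $9430(y_\parallel-y_\perp)=3328(y_c-y_b)+576(y_d-y_b)+704(y_e-y_b)$. Each term is positive by (15).

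At finite field, $P$ is a rational function of $E$ with the limit (18). We conclude the following.

**(IV)** *In the three-level atom with fine structure and $\mathbf B=0$, if $\mathcal A_{32}\ne0$, each of Ly$_\alpha$, Ly$_\beta$ and H$_\alpha$ is linearly polarized for all but finitely many values of $E$. At strong fields all three are polarized parallel to $\mathbf E$ if $\mathcal A_{32}>0$, and perpendicular to it if $\mathcal A_{32}<0$.*

For the illumination used in [3], $W=1/2$ and $T=20\,000$ K, we have $\varepsilon\approx0.664$, $\alpha\approx1.78\times10^5$ and $\beta\approx4767$. Equation (18) then gives $P\approx-1.0\%$ for Ly$_\alpha$, $-2.9\%$ for Ly$_\beta$ and $-8.0\%$ for H$_\alpha$. The bound (III), valid at all field strengths, is $25\%$.

In the limit of weak pumping by Ly$_\beta$ alone, $\alpha\to\infty$, $\varepsilon y_a\to\infty$ and $\beta\to5960$. The Ly$_\alpha$ polarization tends to

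$$-\frac{2h_a-h_b}{2h_a+h_b}\approx-66.8\% .$$

The four-term model of [3] gives $-100\%$ in this case. The difference arises because the field also mixes 3P with 3S and 3D, which decay to 2P.

## 4. Conclusions

Within the flat-spectrum theory, an electric field aligns isotropically illuminated hydrogen exactly when the radiation drives a cycle of transitions. The criterion depends only on the incident line intensities. It is independent of the field strengths, the angle between the fields, the fine structure and the Lamb shift. The reason is the sum rule (8), which prevents the alignment components from all cancelling at once.

The criterion concerns the atomic state in given fields. An individual line may still be unpolarized at particular field strengths, and an average over field directions may cancel the signal. For three levels and no magnetic field, we have shown that such field strengths are finite in number, and that the direction of the strong-field polarization reveals the direction of the radiative cycle. We have not established the corresponding line-by-line statement for $N>3$.

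## References

[1] Happer W 1972 *Rev. Mod. Phys.* **44** 169

[2] Landi Degl'Innocenti E and Landolfi M 2004 *Polarization in Spectral Lines* (Dordrecht: Kluwer)

[3] Casini R and Manso Sainz R 2008 *J. Phys. B* **41** 085702 (arXiv:0705.4133)

[4] Casini R 2005 *Phys. Rev. A* **71** 062505

[5] Casini R and Manso Sainz R 2006 *J. Phys. B* **39** 3241

[6] Fite W L, Kauppila W E and Ott W R 1968 *Phys. Rev. Lett.* **20** 409

[7] Harbich W, Hippler R, Kleinpoppen H and Lutz H O 1989 *Phys. Rev. A* **39** 3388

[8] Kolmogorov A N 1936 *Math. Ann.* **112** 155

[9] Schnakenberg J 1976 *Rev. Mod. Phys.* **48** 571

[10] Rosseland S 1926 *Astrophys. J.* **63** 218

[11] Dodin A and Brumer P 2021 Noise-induced coherence in molecular processes, arXiv:2109.06803

[12] Spohn H 1978 *J. Math. Phys.* **19** 1227

[13] Lindblad G 1976 *Commun. Math. Phys.* **48** 119

[14] Bethe H A and Salpeter E E 1957 *Quantum Mechanics of One- and Two-Electron Atoms* (New York: Academic Press)

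[15] Evans D E 1977 *Commun. Math. Phys.* **54** 293

[16] Petz D 1986 *Rep. Math. Phys.* **23** 57

[17] Lesniewski A and Ruskai M B 1999 *J. Math. Phys.* **40** 5702

[18] Maes C and Netočný K 2013 *Ann. Henri Poincaré* **14** 1193

[19] Liang S, De Los Rios P and Busiello D M 2024 *Phys. Rev. Lett.* **132** 228402 (arXiv:2212.12074)

[20] Marchuk O *et al* 2010 *J. Phys. B* **43** 011002

[21] Schrödinger E 1926 *Ann. Phys. (Leipzig)* **80** 437
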